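\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Large Deviations for Polynomials]{Large Deviations for Polynomials of Stretched Exponential Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an invariance principle for the large deviations of polynomials of bounded degree in i.i.d.\ random variables with stretched exponential tails. At every speed, the variables can be replaced by Gaussian variables together with a bounded number of big jumps, without changing the rate function. No condition is imposed on the number of variables or on the coefficients. This identifies the logarithmic tails and the high moments of every such polynomial with asymptotically exact constants, in terms of Gaussian quantities. The principle also holds for the largest eigenvalue of a matrix-valued polynomial. As examples, we obtain explicit rates for weighted sums at all levels, an asymptotically exact Hanson--Wright estimate, and a large deviation principle for the largest eigenvalue of sums with matrix weights, which includes band matrices of polylogarithmic width.
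\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ have i.i.d.\ coordinates. Suppose for the moment that they have mean zero and variance one, and that $-\log\Pp(\pm X_1\ge t)\sim t^r$ for some $r\in(0,1)$. Since there are no exponential moments, Cram\'er's theorem gives no rate of decay. Its place is taken by a formula that originates with Nagaev \cite{Nag}, see also \cite{BKLP}: for $t\gg\sqrt n$,
\begin{equation}\label{nagaev}
-\log\Pp(X_1+\dots+X_n>t)\sim\min_{0\le s\le t}\Big\{\frac{(t-s)^2}{2n}+s^r\Big\}.
\end{equation}
The two terms describe two mechanisms, a collective Gaussian fluctuation and a big jump. Gantert, Ramanan and Rembart \cite{GRR} found the rate for weighted sums in a regime where the jump dominates.

We show that these two mechanisms account for the large deviations of \emph{every} polynomial of bounded degree. For a multilinear polynomial $f$, our main result makes precise the formula
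\begin{equation}\label{informal}
-\log\Pp\big(f(X)\in A\big)\approx\inf_{h\in\R^n}\Big\{\sum_{j=1}^n|h_j|^r-\log\Pp\big(f(g+h)\in A\big)\Big\},
\end{equation}
where $g$ is a standard Gaussian vector. The approximation is uniform in $n$ and in the coefficients, and it holds at all speeds. There is no assumption of small influences or of low complexity. It therefore covers the Gaussian regime, the jump regime and all transitions between them. It also covers regimes that have no linear counterpart, where several jumps cooperate or where a jump multiplies a Gaussian fluctuation. A version of \eqref{informal} holds for polynomials that are not multilinear, and for the largest eigenvalue of polynomials with matrix coefficients. We do not evaluate the Gaussian probability in \eqref{informal} in general, but we do so in three classes of examples.

Section \ref{sec-known} reviews earlier work. The main results, Theorems \ref{main} and \ref{cons}, are stated in Section \ref{sec-main} and proved in Section \ref{sec-proof}. Section \ref{sec-ex} treats weighted sums, quadratic forms and sums with matrix weights.

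\section{The Linear Case and Earlier Nonlinear Results}\label{sec-known}

Let $a_1(n),\dots,a_n(n)$ be non-negative weights with $\sum_ja_j(n)\to s_1>0$ and $n\max_ja_j(n)\to s$. Suppose that $X_1$ has mean $m$, all moments, and upper tail $\exp(-b(t)t^r)$ up to slowly varying factors, with $b$ slowly varying. The theorem of \cite{GRR} states that
\begin{equation}\label{grr}
\lim_{n\to\infty}\frac1{b(n)n^r}\log\Pp\Big(\sum_ja_j(n)X_j\ge x\Big)=-\Big(\frac{x-s_1m}{s}\Big)^r,\qquad x>s_1m .
\end{equation}
Aurzada \cite{Aur} treated infinite weighted sums. Gantert, Prochno and Tuchel \cite{GPT} recently treated sums of random vectors, where several jumps can be needed.

For nonlinear functions there are three relevant lines of work. The first gives estimates for general polynomials, up to constant factors that depend on the degree. For stretched exponential variables, Kolesko and Lata{\l}a \cite{KL} proved two-sided moment bounds for symmetric multilinear chaoses, and G\"otze, Sambale and Sinulis \cite{GSS} proved tail bounds for general polynomials. Such estimates identify the speed of decay, but not the rate.

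The second gives exact rates in regimes where the jumps dominate and the remaining variables only contribute through a law of large numbers. Examples are the theorems of Bordenave and Caputo \cite{BC} and Augeri \cite{Aug16} on Wigner matrices, and Augeri's general approach in \cite{Aug20}.

The third consists of invariance principles, due to Rotar' \cite{Rot} and Mossel, O'Donnell and Oleszkiewicz \cite{MOO} for polynomials, and to Brailovskaya and van Handel \cite{BvH} for sums of random matrices. They compare a function of independent variables with a Gaussian model when no single variable has much influence. They do not identify large deviation rates.

Our proof borrows from all three. The splitting of the variables by size goes back to \cite{Nag} and is central in \cite{BC,Aug16}. Lindeberg's method with orthonormal polynomials is taken from \cite{MOO}, and its use with a smoothed maximum from Chatterjee \cite{Cha}. The tensorization and extrapolation arguments of Section \ref{sub-mom} are classical tools for polynomial chaos, see \cite{KW}.

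\section{Main Results}\label{sec-main}

Throughout, $\{X_j\}_{j\in\mathbb N}$ are i.i.d.\ real random variables that satisfy the following condition.

\begin{assumption}\label{asA}
There are $r\in(0,1)$, a slowly varying function $b$, and $c_+,c_-\in[1,\infty]$ with $\min(c_+,c_-)=1$, such that
\[
\lim_{t\to\infty}\frac{-\log\Pp(\pm X_1\ge t)}{b(t)t^r}=c_\pm .
\]
\end{assumption}

The value $\infty$ allows one tail to be light or absent, as for the Weibull distribution. Fix $0<r_1<r<r_2<1$. By the representation theorem for slowly varying functions \cite[Theorem 1.3.1]{BGT}, we can choose a continuous function $H$ on $[0,\infty)$ with $H(t)\sim b(t)t^r$ and
\begin{equation}\label{H}
s^{r_1}H(t)\le H(st)\le s^{r_2}H(t),\qquad s\ge1,\ t\ge0 .
\end{equation}
In particular, $H$ is increasing and subadditive. Put $\iota(0)=0$ and $\iota(\pm t)=c_\pm H(t)$ for $t>0$. The \emph{cost} of a vector of jumps $h\in\R^n$ is
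\[
I(h):=\sum_{j=1}^n\iota(h_j).
\]

We next define the Gaussian model. Fix a degree $d$. Let $\pi_0=1,\pi_1,\dots,\pi_d$ be the orthonormal polynomials of the law of $X_1$, and write $\pi=(\pi_1,\dots,\pi_d)$. Let $f$ be a polynomial on $\R^n$ of degree at most $d$, with values in the Hermitian $N\times N$ matrices. Real polynomials are the case $N=1$. Expand $f(x)=\sum_\alpha \hat f(\alpha)\prod_j\pi_{\alpha_j}(x_j)$, and set
\begin{equation}\label{F}
F(z_1,\dots,z_n):=\sum_\alpha \hat f(\alpha)\prod_{j:\,\alpha_j>0}z_{j,\alpha_j},\qquad z_j\in\R^d .
\end{equation}
Thus $f(X)=F(Z)$, where $Z_j:=\pi(X_j)$. Let $G_1,\dots,G_n$ be independent standard Gaussian vectors in $\R^d$, and define
\[
f_h:=F\big(G+\Delta(h)\big),\qquad \Delta(h)_j:=\pi(h_j)-\pi(0).
\]
If $f$ is multilinear and $X_1$ has mean zero and variance one, then $f_h=f(g+h)$ as in \eqref{informal}.

We write $\lambda(\cdot)$ for the largest eigenvalue, $\|\cdot\|$ for the operator norm, and $\|U\|_p=(\E\|U\|^p)^{1/p}$. For a Borel set $A\subset\R$, let $A^\varepsilon$ be its open $\varepsilon$-neighborhood, and let
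\[
Q_f(A):=\sup_{h\in\R^n}e^{-I(h)}\,\Pp\big(\lambda(f_h)\in A\big).
\]

\begin{thm}[Invariance Principle for Large Deviations]\label{main}
Let Assumption \ref{asA} hold. For every $d\in\mathbb N$ and $\varepsilon\in(0,1)$ there are $p_0,K<\infty$ with the following property. Let $p\ge p_0$, and let $f$ be a Hermitian $N\times N$ matrix polynomial of degree at most $d$, in any number of variables, such that
\begin{equation}\label{hyp}
\|f(X)\|_p\le1/\varepsilon\qquad\text{and}\qquad\log N\le\sqrt p/\varepsilon .
\end{equation}
Then, for every Borel set $A\subset\R$,
\begin{align}
\Pp\big(\lambda(f(X))\in A\big)&\le e^{\varepsilon p}\,Q_f(A^\varepsilon)+e^{-p/\varepsilon},\label{up}\\
Q_f(A)&\le e^{\varepsilon p}\,\Pp\big(\lambda(f(X))\in A^\varepsilon\big)+e^{-p/\varepsilon}.\label{low}
\end{align}
Both bounds remain true if the supremum in $Q_f$ is restricted to vectors $h$ with at most $K$ non-zero coordinates.
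\end{thm}

The first condition in \eqref{hyp} only fixes the scale on which $f$ is observed at speed $p$. It is absent from the following consequences. We say that set functions $Q_k$ satisfy a large deviation principle if the usual bounds for open and closed sets hold with $Q_k$ in place of probability measures. We also put
\[
R_f(t):=\inf_{h\in\R^n}\big\{I(h)-\log\Pp(\|f_h\|>t)\big\}.
\]

\begin{thm}[Rate Functions, Moments and Tails]\label{cons}
Let Assumption \ref{asA} hold, and consider polynomials of degree at most $d$ in any number of variables.
\begin{enumerate}
\item[(a)] Let $\{f_k\}$ be any sequence of real polynomials, and let $p_k\to\infty$. Then $f_k(X)$ satisfies a large deviation principle with speed $p_k$ and a given good rate function if and only if $Q_{f_k}$ does. The same holds for $\lambda(f_k(X))$ in the matrix case, provided that $\|f_k(X)\|_{p_k}=O(1)$ and $\log N_k=O(\sqrt{p_k})$.
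\item[(b)] As $p\to\infty$, uniformly over all $f$ with $\log N\le\sqrt p$,
\[
\|f(X)\|_p=(1+o(1))\sup_{h\in\R^n}e^{-I(h)/p}\,\|f_h\|_p .
\]
\item[(c)] For every $\varepsilon\in(0,1)$ there is $p_0$ such that, for all $f$ and $t>0$,
\[
(1-\varepsilon)R_f\big((1-\varepsilon)t\big)\le-\log\Pp\big(\|f(X)\|>t\big)\le(1+\varepsilon)R_f\big((1+\varepsilon)t\big),
\]
whenever the middle term is finite and at least $\max(p_0,\log^2N)$.
\end{enumerate}
\end{thm}

By Chebyshev's inequality, (c) applies to every non-constant real polynomial at every level $t\ge e^{p_0/2}\|f(X)\|_2$. The rates depend on the law of $X_1$ only through its first $2d$ moments and its logarithmic tails. For multilinear polynomials two moments suffice.

\begin{rem}
The restriction $r<1$ is necessary. For exponential tails, the empirical mean has Cram\'er's rate function, which is not determined by two moments and the tails. The bound on $\|f(X)\|_p$ in Theorem \ref{main} is needed as well. For $f=n^{-1}\sum_jx_j^2$, $p=n$ and $A=(-\infty,-1)$, the probability in \eqref{low} vanishes, whereas $Q_f(A)\ge e^{-Cn}$.
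\end{rem}

\begin{rem}
The number of jumps cannot be bounded in terms of the degree alone. For $f=\sum_{i<j}x_ix_j$ with $n$ fixed and $t\to\infty$, the problem is to maximize $|f(h)|$ subject to $\sum_j|h_j|^r\le1$. With $K$ jumps the value is at most $\frac12(1-\frac1K)$. With $2K$ equal jumps it is $\frac12(1-\frac1{2K})(2K)^{2-2/r}$, which is larger when $r$ is close to $1$.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{cons}}\label{sec-proof}

We work with Laplace functionals. Fix $M\ge2$, and assume that $\|f(X)\|_p\le M$ and $\log N\le M\sqrt p$. Let $\psi:\R\to[-M,0]$ be smooth, with first three derivatives bounded by $M$. For a Hermitian matrix $A$ and a random Hermitian matrix $U$, put
\[
\beta:=M\sqrt p,\qquad S(A):=\beta^{-1}\log\Tr e^{\beta A},\qquad\cL(U):=\log\E e^{p\psi(S(U))}\in[-Mp,0].
\]
We will show that, uniformly in $f$ and $\psi$,
\begin{equation}\label{laplace}
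\cL(f(X))=V+o(p),\qquad\text{where}\quad V:=\sup_h\{\Psi(h)-I(h)\},\quad\Psi(h):=\cL(f_h).
\end{equation}
Section \ref{sub-mom} shows that the bound on $\|f(X)\|_p$ already controls the derivatives of $F$, outside an event of exponentially small probability. This takes the place of a hypothesis on influences. Section \ref{sub-lind} uses these bounds to replace all variables except the big jumps by Gaussians. The two halves of \eqref{laplace} are proved in Sections \ref{sub-low} and \ref{sub-up}, and the theorems are deduced in Section \ref{sub-end}.

Constants $C,c>0$ depend only on $d$, $H$ and the law of $X_1$, unless a subscript indicates more. By Assumption \ref{asA} and \eqref{H}, we have $\E e^{3H(1+|X_1|)/4}<\infty$. Moreover, if $c_\pm<\infty$ and $\delta>0$ is fixed, then
\begin{equation}\label{local}
\log\Pp\big(t\le\pm X_1\le(1+\delta)t\big)\sim-c_\pm H(t),\qquad t\to\infty .
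\end{equation}

\subsection{Properties of Polynomial Chaos}\label{sub-mom}

Let $\mathcal E$ be a finite-dimensional normed space. A \emph{chaos} is a polynomial $F:(\R^d)^n\to\mathcal E$ of degree at most $d$ that is affine in each block $z_j$. Its derivative in the $j$th block is a linear map $\partial_jF:\R^d\to\mathcal E$ that does not depend on $z_j$. The columns $\partial_{jm}F$ of this map are again chaoses. For a linear map $B:\R^d\to\mathcal E$ with columns $B_m$, and $x>0$, put $|B|_x:=\sum_m\|B_m\|x^m$. Then
\begin{equation}\label{growth}
\|B\pi(t)\|\le C_1|B|_{1+|t|},\qquad t\in\R .
\end{equation}
Let $W=\eta Z_1$, where $\eta$ is an independent random sign. We write $Y\prec Y'$ if $\E\varphi(Y)\le\E\varphi(Y')$ for all convex $\varphi:\R^d\to\R$. Note that $sW\prec s'W$ for $0\le s\le s'$.

\begin{lem}\label{box}
There are $x_0,C_0\ge1$ such that, for $x\ge x_0$ and every convex $\varphi:\R^d\to[0,\infty)$,
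\[
\max\{\varphi(z):|z_m|\le x^m\text{ for all }m\}\le e^{C_0H(x)}\,\E\varphi(C_0W).
\]
\end{lem}

\begin{proof}
Suppose that $c_+=1$; the other case is symmetric. By \eqref{local}, each interval $U_i=[2ix,(2i+1)x]$, $1\le i\le d$, has probability at least $e^{-CH(x)}$ for large $x$. Choose any $t_i\in U_i$. Up to errors $O(1/x)$ and fixed non-zero column factors, $(x^{-m}\pi_m(t_i))_{i,m}$ is the Vandermonde matrix $((t_i/x)^m)_{i,m}$. Its inverse is therefore bounded for large $x$. Hence the box in the statement lies in the convex hull of the points $\pm C\pi(t_i)$, and $\max_{i,\pm}\varphi(\pm C\pi(t_i))$ is at least the maximum $\varphi^*$ over the box. As the $t_i$ were arbitrary, there is an $i$ such that $\max_\pm\varphi(\pm C\pi(t))\ge\varphi^*$ for all $t\in U_i$. Thus $\E\varphi(CW)\ge\frac12e^{-CH(x)}\varphi^*$.
\end{proof}

For $q\ge2$, let $u_q:=\max(x_0,H^{-1}(q))$. This is the size of a jump whose cost is of order $q$. We have
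\begin{equation}\label{onedim}
c|B|_{u_q}\le\|BZ_1\|_q\le\|BZ_1\|_{2q}\le C|B|_{u_q}.
\end{equation}
The lower bound is Lemma \ref{box} with $\varphi(z)=\|Bz\|^q$. The upper bound follows from \eqref{growth} and from $\Pp(|X_1|\ge su_q)\le C\exp(-qs^{r_1}/2)$, $s\ge1$.

\begin{lem}[Comparison]\label{compare}
We have $Z_1\prec2W$ and $G_1\prec CW$. If $Y_1,\dots,Y_n$ are independent and $Y_j\prec LW$ for all $j$, then $\|F(Y)\|_q\le C_L\|F(Z)\|_q$ for every chaos $F$ and every $q\ge1$.
\end{lem}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. Jensen's inequality gives $Z_1\prec Z_1-Z_1'\prec2W$ and $W\prec Z_1-Z_1'$.

For the Gaussian bound, subtract an affine function so that $\varphi\ge0=\varphi(0)$. With $x_i=2^ix_0$, Lemma \ref{box} gives
\[
\E\varphi(G_1)\le\Big(e^{C_0H(x_0)}+\sum_{i\ge0}\Pp(|G_1|>x_i)e^{C_0H(x_{i+1})}\Big)\E\varphi(C_0W)\le C\,\E\varphi(C_0W)\le\E\varphi(CC_0W).
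\]

Finally, $\|F\|^q$ is convex in each block, so $\|F(Y)\|_q\le\|F(LZ-LZ')\|_q$. The map $(s,t)\mapsto F(sZ+tZ')$ is a polynomial of degree at most $d$ with values in $L^q$. On the triangle $s,t\ge0$, $s+t\le1$, its norm is at most $\|F(Z)\|_q$, because $sZ_1+tZ_1'\prec Z_1$ there. By interpolation, its value at $(L,-L)$ is a fixed linear combination of finitely many of its values on the triangle.
\end{proof}

\begin{lem}[Regular Growth of Moments]\label{hyper}
For every chaos $F$ and $q\ge2$, $\|F(Z)\|_{2q}\le C\|F(Z)\|_q$.
\end{lem}

\begin{proof}
It suffices to find a constant $L$ such that, for all $a\in\mathcal E$ and all $B$,
\begin{equation}\label{twopoint}
\|a+BW\|_{2q}\le\|a+LBW\|_q .
\end{equation}
Indeed, let $\mathbf W$ consist of $n$ independent copies of $W$. Induction on $n$ with Minkowski's integral inequality then gives $\|F(2\mathbf W)\|_{2q}\le\|F(2L\mathbf W)\|_q$, and Lemma \ref{compare} concludes.

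We may assume that $\|a\|=1$ and $B\ne0$. Define $x$ by $C_1|B|_x=1$, and let $L_0$ be a large constant. If $x\le L_0u_q$, then $|B|_{u_q}\ge1/(C_1L_0^d)$, and \eqref{twopoint} follows for large $L$ from \eqref{onedim} and the triangle inequality.

Let now $x>L_0u_q$. Put $k(z)=\|a+Bz\|^q$ and $\varphi(z)=\frac12(k(z)+k(-z))-1$, which is convex and non-negative. We claim that
\begin{equation}\label{pointwise}
\tfrac12\big(k(z)^2+k(-z)^2\big)-1\le\varphi(8z)\qquad\text{if }\|Bz\|\le1 .
\end{equation}
Write the two numbers $\|a\pm Bz\|$ as $1+s$ and $1+s'$, with $|s'|\le s\le1$. Let $\chi_q(y)=(1+y)_+^q-1-qy\ge0$. Twice the left side of \eqref{pointwise} is at most $2q(s+s')+2\chi_{2q}(s)$. By convexity of the norm, twice the right side is at least $8q(s+s')+\chi_q(8s)$. A comparison of second derivatives, using $(1+s)^{2q-2}\le4(1+3s)^{q-2}$, gives $2\chi_{2q}(s)\le\chi_q(8s)$ on $[0,1]$. This proves \eqref{pointwise}.

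If $\|BW\|>1$, then \eqref{growth} shows that $y:=(1+|X_1|)/x>1$ and $\|BW\|\le y^d$. In this case $H(1+|X_1|)\ge(yL_0)^{r_1}q$. So, for $L_0$ large,
\[
\E\big[k(W)^2;\|BW\|>1\big]\le\E\big[(2y^d)^{2q};y>1\big]\le\E\big[e^{H(1+|X_1|)/4};y>1\big]\le e^{-H(x)/4}.
\]
Define $\theta$ by $C_0\theta^{r_1}=1/4$, and take $L_0\ge1/\theta$. The box of Lemma \ref{box} with parameter $\theta x$ contains a point $z$ with $\|Bz\|\ge\theta^d/(dC_1)$. At this point $\varphi(Cz)\ge1$ for a suitable $C$. Hence $\E\varphi(LW)\ge e^{-C_0H(\theta x)}\ge e^{-H(x)/4}$ for a large constant $L\ge8$. Altogether,
\[
\E k(W)^2\le1+2\E\varphi(LW)\le\big(\E k(LW)\big)^2,
\]
which is \eqref{twopoint}.
\end{proof}

From now on $p$ is large, $u:=u_p=H^{-1}(p)$, and $\mathcal E$ is the space of Hermitian $N\times N$ matrices. By \eqref{H}, $cp^{1/r_2}\le u\le Cp^{1/r_1}$. In particular,
\begin{equation}\label{gain}
p/u\to0 .
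\end{equation}
We call $Y$ a \emph{hybrid} if its blocks are independent and each has a law that is a mixture of those of $Z_1$ and $G_1$. For a chaos $F$ and $v\in(\R^d)^n$, put
\[
w_j(F):=\sum_mu^m\|\partial_{jm}F(Z)\|_p,\qquad F^v:=F(\cdot+v),\qquad\|v\|_*:=\sum_j\max_mu^{-m}|v_{jm}| .
\]

\begin{lem}[Derivatives and Shifts]\label{deriv}
Let $F$ be a chaos, $Y$ a hybrid, and $G'$ a copy of $G$ independent of $Y$.
\begin{enumerate}
\item[(i)] $\|F(Y)\|_p+\|\sum_j\partial_jF(Y)G_j'\|_p\le C\|F(Z)\|_p$, and $\|\,|\partial_jF(Y)|_u\|_p\le Cw_j(F)$.
\item[(ii)] $w_j(F)\le C\|F(Z)\|_p$, and $\sum_jw_j(F)^2\le Np^C\|F(Z)\|_p^2$.
\item[(iii)] $\|F^v(Z)-F(Z)\|_p\le(e^{C\|v\|_*}-1)\|F(Z)\|_p$, and $w_j(F^v)\le e^{C\|v\|_*}w_j(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $s\in[0,1]$ we have $Y_j+sG_j'\prec CW$. By Lemma \ref{compare}, the polynomial $s\mapsto F(Y+sG')$ has $L^p$ norm at most $C\|F(Z)\|_p$ on $[0,1]$. The same then holds for its derivative at $0$, with a larger $C$. The last bound follows by applying the first to each $\partial_{jm}F$.

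(ii) The matrix $\partial_jF(Z)Z_j$ equals $F(Z)$ minus its average over $Z_j$, so its $L^p$ norm is at most $2\|F(Z)\|_p$. Now apply \eqref{onedim} conditionally on the other blocks. For the second bound, iterating Lemma \ref{hyper} gives $w_j(F)^2\le p^C\sum_m\|\partial_{jm}F(Z)\|_2^2$. By orthonormality,
\[
\sum_{j,m}\E\Tr\big(\partial_{jm}F(Z)\big)^2\le d\,\E\Tr F(Z)^2\le dN\|F(Z)\|_p^2 .
\]

(iii) A shift in block $j$ alone changes $F$ by $\partial_jF\,v_j$. By (ii), this has $L^p$ norm at most $C\|v\|_*\|F(Z)\|_p$. Shift the blocks one at a time, and apply the result also to each $\partial_{jm}F$.
\end{proof}

We record what a bound on the cost means for $h$. With $y_j=|h_j|/u$, \eqref{H} gives $\iota(h_j)\ge p\min(y_j^{r_1},y_j^{r_2})$. Also $\|\Delta(h)\|_*\le C\sum_j(y_j+y_j^d)$. Therefore, for $\delta\in(0,1)$,
\begin{gather}
|h|_1/u+\|\Delta(h)\|_*\le C\big(1+I(h)/p\big)^{d/r_1},\label{cost1}\\
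\sum_{j:\,y_j\le\delta}y_j\le\delta^{1-r_2}I(h)/p,\qquad\#\{j:y_j>\delta\}\le\delta^{-r_2}I(h)/p.\label{cost2}
\end{gather}

\subsection{Gaussian Replacement}\label{sub-lind}

The function $S$ is $1$-Lipschitz for the operator norm. By Markov's inequality, $\|U-U'\|$ exceeds $e^M\|U-U'\|_p$ with probability at most $e^{-Mp}$. Since $\cL\ge-Mp$, it follows that
\begin{equation}\label{stable}
|\cL(U)-\cL(U')|\le Me^Mp\,\|U-U'\|_p+\log2 .
\end{equation}
If $I(h),I(h')\le4Mp$, then $\|\Delta(h)-\Delta(h')\|_*\le C_M|h-h'|_1/u$ by \eqref{cost1}. So Lemma \ref{deriv}(i),(iii) and \eqref{stable} yield
\begin{equation}\label{lip}
|\Psi(h)-\Psi(h')|\le C_M\,p\,|h-h'|_1/u+\log2 .
\end{equation}

For Hermitian $A$, let $\rho_A=e^{\beta A}/\Tr e^{\beta A}$, and define a norm $T_A$ on Hermitian matrices by
\[
T_A(D)^2:=p\,(\Tr\rho_AD)^2+\Tr\rho_AD^2 .
\]

\begin{lem}\label{third}
Let $\phi(s)=\exp(p\psi(S(A+sD)))$. Then $|\phi^{(i)}(0)|\le C_M(p\|D\|)^i\phi(0)$ for $i=1,2$, and
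\[
|\phi'''(s)|\le C_M\,p^2\|D\|\,T_A(D)^2\,e^{C_Mp\|D\|}\,\phi(0),\qquad0\le s\le1 .
\]
\end{lem}

\begin{proof}
Write $a=\|D\|$, $T=T_A(D)$ and $\ell(s)=S(A+sD)$. By Stahl's theorem \cite{Sta}, formerly the BMV conjecture, $s\mapsto\Tr e^{\beta(A+sD)}$ is the Laplace transform of a positive measure supported on $[-\beta a,\beta a]$. Thus $\ell(s)=\ell(0)+\beta^{-1}\log\E e^{\beta s\zeta}$ for a random variable $\zeta$ with $|\zeta|\le a$. Differentiating at $0$ gives
\[
\E\zeta=\Tr\rho_AD,\qquad\E\zeta^2=\int_0^1\Tr(\rho_A^tD\rho_A^{1-t}D)\,dt\le\Tr\rho_AD^2\le\min(a,T)^2 ,
\]
where the first inequality is the weighted arithmetic-geometric mean inequality in an eigenbasis of $A$. The quantities $\ell'$, $\ell''/\beta$ and $\ell'''/\beta^2$ are the first three cumulants of a tilted law of $\zeta$. For $s\in[0,1]$ the density of the tilt is at most $e^{2\beta a}$. Hence
\begin{gather*}
0\le\ell''\le\beta\min(a,T)^2e^{2\beta a},\qquad|\ell'''|\le2\beta a\,\ell'',\\
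|\ell'|\le\min\big\{a,\ p^{-1/2}T(1+Mpa)e^{2\beta a}\big\}.
\end{gather*}
At $s=0$ we have $\ell''\le\beta a^2$, which gives the first assertion. For the second, insert these bounds into $|\phi'''|\le C_M\phi\,(p^3|\ell'|^3+p^2|\ell'|\ell''+p|\ell'''|)$, and use $\beta=M\sqrt p$ and $\phi(s)\le e^{Mpa}\phi(0)$.
\end{proof}

Given $\delta>0$ and a set $J$ of indices, let $\hat Z$ have the law of $Z$ conditioned on $|X_j|\le\delta u$ for all $j\in J$.

\begin{prop}[Gaussian Replacement]\label{lind}
For every $M'\ge M$ there is $\delta_0\in(0,1/2)$ such that, for each fixed $\delta\le\delta_0$,
\[
\cL(F(\hat Z))=\cL(F(G))+o(p).
\]
This holds uniformly over all chaoses $F$ and sets $J$ such that $\|F(Z)\|_p\le M'$, $|J|\le e^{M'\sqrt p}$, and $w_j(F)\le M'p^{-2}$ for $j\notin J$.
\end{prop}

\begin{proof}
In this proof $C$ may depend on $M$ and $M'$, but not on $\delta$. Write $w_j=w_j(F)$. For $t\in[0,1]$, let $Y$ have independent blocks, where $Y_j$ is a copy of $\hat Z_j$ with probability $t$ and of $G_j$ otherwise. Since $\Pp(|X_1|>\delta u)\le e^{-c_\delta p}$, the law of $Y$ has density at most $2$ with respect to that of a hybrid. So Lemma \ref{deriv}(i) applies to $Y$.

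Let $\Phi=\exp(p\psi\circ S\circ F)\le1$ and $\mu(t)=\E\Phi(Y)\ge e^{-Mp}$. Let $\Phi_j(z)$ denote $\Phi(Y)$ with $Y_j$ replaced by $z$. Then
\[
\mu'(t)=\sum_j\E\,\Xi_j,\qquad\Xi_j:=\int\Phi_j(z)\,\big(\Pp(\hat Z_j\in dz)-\Pp(G_j\in dz)\big).
\]

\emph{Step 1: localization.} Let $\Omega_j=\{|\partial_jF(Y)|_u\le L\}$. By Lemma \ref{deriv}, $w_j\le C$ and $\sum_jw_j^2\le e^{o(p)}$. Hence we can fix $L=L(M,M')$ such that
\[
\sum_j\Pp(\Omega_j^c)\le\sum_j(Cw_j/L)^p\le e^{-Mp}.
\]
Fix also a constant $\tau$ with $\Pp(|Y_j|\le\tau)\ge1/2$ for large $p$. Neither $\Xi_j$ nor $\Omega_j$ depends on $Y_j$, and $|\Xi_j|\le1$. Thus
\begin{equation}\label{loc}
|\mu'(t)|\le e^{-Mp}+2\sum_j\E\big[|\Xi_j|;\ \Omega_j,\ |Y_j|\le\tau\big].
\end{equation}

\emph{Step 2: expansion.} On the event in \eqref{loc}, expand $\Phi_j$ to second order around $Y_j$. There $\|\partial_jF(Y)z\|\le L|z|/u$ for all $z$. By \eqref{gain} and Lemma \ref{third}, the Taylor polynomial has coefficients bounded by $C\Phi(Y)$. The first two moments of $\hat Z_j$ and $G_j$ agree for $j\notin J$, and differ by at most $e^{-c_\delta p}$ for $j\in J$. So the Taylor polynomials contribute $o(1)\mu(t)$ in total.

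By Lemma \ref{third} with $A=F(Y)$ and $D=\partial_jF(Y)(z-Y_j)$, the remainder at $z$ is at most
\begin{equation}\label{rem}
C\,\frac{p^2}u\,T_j^2\,\Phi(Y)\cdot(1+|z|)^3e^{Cp\|\partial_jF(Y)z\|},\qquad T_j^2:=\sum_mT_{F(Y)}\big(\partial_{jm}F(Y)\big)^2 .
\end{equation}
We integrate the factor after the dot in three cases.

If $z$ is Gaussian, its integral is bounded by \eqref{gain}.

If $j\in J$ and $z=\pi(x)$ with $|x|\le\delta u$, then \eqref{growth} and \eqref{H} give
\[
Cp\|\partial_jF(Y)z\|\le Cp(1+|x|)/u\le1+C\delta^{1-r_2}H(|x|).
\]
We choose $\delta_0$ so that $C\delta_0^{1-r_2}\le1/2$. The integral is then again bounded.

If $j\notin J$ and $z$ has the law of $Z_j$, we use \eqref{rem} only where $p\|\partial_jF(Y)z\|\le1$. Elsewhere the remainder is at most $C(1+p\|D\|)^2\le C(p\|\partial_jF(Y)z\|)^p$, by the first assertion of Lemma \ref{third}. By \eqref{onedim}, the total contribution of this part is at most
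\[
\sum_{j\notin J}(Cpw_j)^p\le(C/p)^{p-2}\,Cp^2\sum_jw_j^2\le e^{-Mp}.
\]

Collecting the terms, and writing $\Theta^2:=\sum_jT_j^2$, we obtain
\[
|\mu'(t)|\le C\,\frac{p^2}u\,\E\big[\Phi(Y)\Theta^2\big]+C\mu(t).
\]

\emph{Step 3: the sum of the squares.} Put $\Gamma=\sum_j\partial_jF(Y)G_j'$ and $\rho=\rho_{F(Y)}$, and let $\E'$ integrate over $G'$ only. Then
\[
\Theta^2=p\,\E'(\Tr\rho\Gamma)^2+\E'\Tr\rho\Gamma^2 .
\]
Given $Y$, the variable $\Tr\rho\Gamma$ is a centered Gaussian and is bounded by $\|\Gamma\|$. Its $L^p$ norm is at least $c\sqrt p$ times its $L^2$ norm. Hence $\Theta\le C(\E'\|\Gamma\|^p)^{1/p}$, and Lemma \ref{deriv}(i) gives $\|\Theta\|_p\le C$. Splitting according to whether $\Theta\le e^M\|\Theta\|_p$, we get $\E[\Phi(Y)\Theta^2]\le C(\mu(t)+e^{-Mp})\le C\mu(t)$.

Therefore $|(\log\mu)'|\le C(1+p^2/u)$, which is $o(p)$ by \eqref{gain}. Integration over $t\in[0,1]$ finishes the proof.
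\end{proof}

We return to the chaos $F$ of \eqref{F}. Define the set of relevant coordinates and the vector of big jumps by
\[
J:=\{j:w_j(F)>p^{-2}\},\qquad\xi_j:=X_j\mathbf 1_{\{j\in J,\ |X_j|>\delta u\}} .
\]
By Lemma \ref{deriv}(ii), $|J|\le e^{2M\sqrt p}$ for large $p$, however large $n$ may be. Put $K:=4M\delta^{-r_2}$.

\begin{lem}\label{cond}
If $\delta$ is fixed and small enough in terms of $M$, then uniformly on the event $\{I(\xi)\le4Mp\}$,
\[
\log\E\big[e^{p\psi(S(f(X)))}\,\big|\,\xi\big]=\Psi(\xi)+o(p).
\]
\end{lem}

\begin{proof}
Condition on $\xi=h$. By \eqref{cost2}, $h$ has at most $K$ non-zero coordinates. Let $F_0=F^{\Delta(h)}$, so that $f_h=F_0(G)$. Freeze the blocks in the support of $h$ at the value $\pi(0)$, one at a time. This produces chaoses $F_0,F_1,\dots,F_k$ with $k\le K$, and the conditional law of $f(X)$ is that of $F_k(\hat Z)$.

Freezing a block amounts to shifting it by $\pi(0)$ and then averaging over it. The shift has $\|\cdot\|_*$-norm at most $C/u$, and the average does not increase $L^p$ norms. By Lemma \ref{deriv}(iii) and \eqref{cost1}, for large $p$,
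\[
\|F_i(Z)\|_p\le C_M,\qquad w_j(F_i)\le C_Mw_j(F).
\]
Here $C_M$ does not depend on $\delta$. So Proposition \ref{lind} applies to $F_k$ with $M'$ depending only on $M$, and it gives $\cL(F_k(\hat Z))=\cL(F_k(G))+o(p)$.

Finally, if block $j$ is frozen at step $i+1$, then $F_i(G)-F_{i+1}(G)=\partial_jF_i(G)(G_j-\pi(0))$. By Lemma \ref{deriv}(i),(ii), this has $L^p$ norm at most $C_M\sqrt p/u=o(1)$. The claim follows from \eqref{stable}.
\end{proof}

\subsection{The Lower Bound}\label{sub-low}

Fix $\delta$ as in Lemma \ref{cond}. Choose $h$ with $\Psi(h)-I(h)\ge V-1$. Since $V\ge\Psi(0)\ge-Mp$, we have $I(h)\le2Mp$. We simplify $h$ in two steps, neither of which increases its cost.

First, erase the coordinates with $|h_j|\le\delta u$. By \eqref{cost2} and \eqref{lip}, this changes $\Psi$ by at most $C_M\delta^{1-r_2}p+\log2$, and at most $K$ coordinates remain. Second, erase the remaining coordinates outside $J$. By Lemma \ref{deriv}, each such erasure changes $f_h$ by at most $C_Mw_j(F)\le C_Mp^{-2}$ in $L^p$. By \eqref{stable}, the resulting vector $h'$ satisfies
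\begin{equation}\label{sparse}
\Psi(h')-I(h')\ge V-C_M\delta^{1-r_2}p-o(p).
\end{equation}

Consider the event that $X_j/h_j'\in[1,1+\delta]$ on the support of $h'$, and that $|X_j|\le\delta u$ for all other $j\in J$. By \eqref{local} and the bound on $|J|$, it has probability at least $\exp(-I(h')-o(p))$. On this event, $I(\xi)\le4Mp$ and $|\xi-h'|_1\le C_M\delta u$. Lemma \ref{cond}, \eqref{lip} and \eqref{sparse} now give
\begin{equation}\label{LB}
\cL(f(X))\ge V-C_M\delta^{1-r_2}p-o(p).
\end{equation}

\subsection{The Upper Bound}\label{sub-up}

The cost $I(\xi)$ is infinite only if some $X_j$, $j\in J$, makes a big jump in a direction with $c_\pm=\infty$. By Assumption \ref{asA} and the bound on $|J|$, this has probability at most $e^{-Mp}$ for large $p$. Assumption \ref{asA} also gives $\E[e^{(1-\delta/2)\iota(X_1)};\iota(X_1)<\infty]<\infty$. Hence
\[
\E\big[e^{(1-\delta)I(\xi)};I(\xi)<\infty\big]\le\big(1+C_\delta e^{-\delta H(\delta u)/2}\big)^{|J|}\le2
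\]
for large $p$. In particular, $\Pp(I(\xi)>4Mp)\le3e^{-Mp}$. On the complementary event,
\[
\Psi(\xi)\le V+I(\xi)\le V+4M\delta p+(1-\delta)I(\xi).
\]
Lemma \ref{cond} therefore gives $e^{\cL(f(X))}\le2e^{V+4M\delta p+o(p)}+3e^{-Mp}$. As $V\ge-Mp$,
\begin{equation}\label{UB}
\cL(f(X))\le V+4M\delta p+o(p).
\end{equation}
Since $\delta$ can be taken arbitrarily small, \eqref{LB} and \eqref{UB} prove \eqref{laplace}.

\subsection{Conclusion of the Proofs}\label{sub-end}

\begin{proof}[Proof of Theorem \ref{main}]
By mollification, choose $\psi:\R\to[-2/\varepsilon,0]$ that vanishes on $A^{\varepsilon/3}$ and equals $-2/\varepsilon$ outside $A^{2\varepsilon/3}$, with derivative bounds that depend only on $\varepsilon$. Take $M=M(\varepsilon)\ge4/\varepsilon^2$ larger than these bounds. Then $0\le S-\lambda\le\beta^{-1}\log N\le\varepsilon/4$. So, for every random Hermitian matrix $U$,
\[
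\Pp(\lambda(U)\in A)\le e^{\cL(U)}\le\Pp(\lambda(U)\in A^\varepsilon)+e^{-2p/\varepsilon}.
\]
By \eqref{laplace}, $|\cL(f(X))-V|\le\varepsilon p$ for large $p$. By \eqref{sparse} with $\delta=\delta(\varepsilon)$ small, this remains true when the supremum in $V$ is restricted to vectors with at most $K$ non-zero coordinates. Applying the last display to $f(X)$ and to each $f_h$ gives \eqref{up} and \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Lemma \ref{hyper} and the Paley--Zygmund inequality give $\Pp(\|f(X)\|>\frac12\|f(X)\|_q)\ge e^{-Cq}$ for $q\ge2$ and $f\ne0$. Take $q=p/(2C)$ and use Lemma \ref{hyper} again. For large $p$, this yields
\begin{equation}\label{PZ}
\Pp\big(\|f(X)\|>c\|f(X)\|_p\big)>e^{-p}.
\end{equation}
Note also that $\|f\|=\lambda(f\oplus(-f))$ and that $f\mapsto f_h$ is linear. So Theorem \ref{main} applies to norms.

(a) Consider real polynomials, and suppose that $s_k=\|f_k(X)\|_{p_k}\to\infty$ along a subsequence. By \eqref{PZ}, and by \eqref{up} for $f_k/s_k$, the set $\{|x|>cs_k/2\}$ has mass at least $e^{-2p_k}$ both under the law of $f_k(X)$ and under $Q_{f_k}$. Then neither sequence satisfies a large deviation principle with a good rate function. We may therefore assume that $s_k$ is bounded, as it is by hypothesis in the matrix case. Now \eqref{up} and \eqref{low} hold for every small $\varepsilon$ and large $k$. They transfer the lower bound when applied to small intervals. They transfer the upper bound because, for closed $A$, the infimum of a good rate function over the closure of $A^\varepsilon$ tends to its infimum over $A$.

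(b) Normalize $\|f(X)\|_p=1$. By Lemma \ref{deriv}(iii), the polynomial $s\mapsto F^{sv}(Z)$ is bounded in $L^p$ for $0\le s\le1/\|v\|_*$. Extrapolation gives $\|F^v(Z)\|_p\le C(1+\|v\|_*)^d$. Together with \eqref{cost1} and Lemmas \ref{compare} and \ref{hyper}, this shows that
\[
\E\|f(X)\|^{2p}\le C^p,\qquad\sup_he^{-I(h)}\E\|f_h\|^{2p}\le C^p .
\]
Hence, for a large constant $L$, values of the norm outside $[1/L,L]$ contribute at most $2^{-p}$ to $\E\|f(X)\|^p$ and to each $e^{-I(h)}\E\|f_h\|^p$. Cover $[1/L,L]$ by intervals of length $\varepsilon$, and apply \eqref{up} and \eqref{low} to each. After taking $p$th roots, the two sides in (b) agree up to a factor $1+O(\varepsilon L)+o(1)$. Now let $\varepsilon\to0$.

(c) Let $p$ be the middle term. By \eqref{PZ}, $\|f(X)\|_p\le t/c$. Apply Theorem \ref{main} to the norm of $f/t$, with a parameter $\varepsilon'$ much smaller than $\varepsilon$ and $c$. The bound \eqref{up} with $A=(1,\infty)$ gives $R_f((1-\varepsilon')t)\le(1+\varepsilon')p+\log2$. The bound \eqref{low} with $A=(1+\varepsilon',\infty)$ gives $R_f((1+\varepsilon')t)\ge(1-\varepsilon')p-\log2$. As $R_f$ is non-decreasing, (c) follows.
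\end{proof}

\section{Examples}\label{sec-ex}

In this section Assumption \ref{asA} holds, $\E X_1=0$ and $\E X_1^2=1$. We write $g,g'$ for independent standard Gaussian vectors in $\R^n$.

\subsection{Example 1: Weighted Sums}

We first check that the linear case gives a common extension of \eqref{nagaev} and \eqref{grr}. Let $a_1,\dots,a_n$ be non-zero weights. Put $\sigma^2=\sum_ja_j^2$ and $\iota_a(s)=\min_j\iota(s/a_j)$.

\begin{prop}[Weighted Sums at All Levels]
Suppose that $c_+$ and $c_-$ are finite, or that $c_+$ is finite and the weights are positive. Then, uniformly in $n$ and in the weights, as $t/\sigma\to\infty$,
\[
-\log\Pp\Big(\sum_ja_jX_j>t\Big)\sim\mathcal R(t):=\min_{0\le s\le t}\Big\{\frac{(t-s)^2}{2\sigma^2}+\iota_a(s)\Big\}.
\]
\end{prop}

\begin{proof}
Let $f(x)=\sum_ja_jx_j$ and $p=\mathcal R(t)$. Then $p\ge\min\{t^2/(8\sigma^2),H(t/2\sigma)\}\to\infty$. The choices $s=0$ and $s=t$ show that $\sigma\sqrt p+u_p\max_j|a_j|\le Ct$. So $\|f(X)\|_p\le Ct$, by Theorem \ref{cons}(b) and \eqref{cost1}.

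Since $\iota_a(s)/s$ is non-increasing, $\iota_a$ is subadditive. Hence the least cost of a vector $h$ with $f(h)\ge s$ is $\iota_a(s)$, and a single jump attains it. The Gaussian tail estimate then gives $-\log Q_f((t,\infty))\sim\mathcal R(t)$. Apply Theorem \ref{main} to $f/t$, and use $\mathcal R(t)\le\mathcal R((1+\varepsilon)t)\le(1+\varepsilon)^2\mathcal R(t)$.
\end{proof}

For the weights in \eqref{grr} we have $\sigma^2=O(1/n)$, and the jump term alone determines the rate. Note that \cite{GRR} requires less of the lower tail than Assumption \ref{asA} does.

\subsection{Example 2: Quadratic Forms}

Let $A$ be any real symmetric $n\times n$ matrix, with diagonal $a\in\R^n$ and off-diagonal part $A^\circ$. Let $f(x)=\langle Ax,x\rangle-\Tr A$. Inequalities of Hanson--Wright type \cite{KL,GSS} bound the tail of $f(X)$ with an unspecified constant in the exponent. We now determine the exponent.

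Put $m_3=\E X_1^3$ and $\kappa^2=\E X_1^4-1-m_3^2$, so that $x^2-1=m_3\pi_1(x)+\kappa\pi_2(x)$. With $v_h=2A^\circ h+m_3a$, the model is
\[
f_h=\langle Ah,h\rangle+\langle v_h,g\rangle+\kappa\langle a,g'\rangle+\langle A^\circ g,g\rangle .
\]
Its cumulant generating function is
\[
\Lambda_h(\theta)=\theta\langle Ah,h\rangle+\frac{\theta^2}2\Big(\kappa^2|a|^2+\big\langle(\Id-2\theta A^\circ)^{-1}v_h,v_h\big\rangle\Big)-\frac12\log\det(\Id-2\theta A^\circ)
\]
when $\Id-2\theta A^\circ$ is positive definite, and is infinite otherwise. Define
\[
\mathcal R_A(t):=\inf_h\min_\pm\Big\{I(h)+\sup_{\theta\ge0}\big(\theta t-\Lambda_h(\pm\theta)\big)\Big\}.
\]

\begin{thm}[Exact Exponent for Quadratic Forms]
For every $\varepsilon\in(0,1)$ there is $t_0$ such that, for all $n$, all $A\ne0$ and all $t\ge t_0\|A\|_{\mathrm{HS}}$,
\[
(1-\varepsilon)\mathcal R_A\big((1-\varepsilon)t\big)\le-\log\Pp\big(|\langle AX,X\rangle-\Tr A|>t\big)\le(1+\varepsilon)\mathcal R_A\big((1+\varepsilon)t\big).
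\]
\end{thm}

\begin{proof}
Let $p$ be the middle term. It is finite because $f(X)$ is unbounded, and it is large when $t_0$ is large. Chernoff's bound gives $\mathcal R_A\le R_f+\log2$, so the first inequality follows from Theorem \ref{cons}(c).

For the second, we may assume that $\mathcal R_A((1+\varepsilon)t)<p$. Take $h$ and a sign such that $I(h)+D\le p$, where $D$ is the supremum over $\theta$ at level $(1+\varepsilon)t$. By Theorem \ref{cons}(c), it suffices to show that $\zeta=\pm f_h/t$ satisfies
\begin{equation}\label{goal}
-\log\Pp(\zeta>1+\varepsilon/2)\le D+o(p).
\end{equation}
In suitable independent standard Gaussian coordinates $y_j$, we can write $\zeta=\E\zeta+\sum_j(\alpha_j(y_j^2-1)+\gamma_jy_j)$. By \eqref{PZ}, \eqref{cost1} and Lemma \ref{deriv}, $\|\zeta\|_p\le C$. The lower moment bound for Gaussian chaos \cite{Lat},
\[
\|\zeta-\E\zeta\|_p\ge c\sqrt p\,\Big(\sum_j(\alpha_j^2+\gamma_j^2)\Big)^{1/2}+cp\max_j|\alpha_j|,
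\]
then shows that $\sum_j(\alpha_j^2+\gamma_j^2)\le C/p$ and $\max_j|\alpha_j|\le C/p$.

The exponential tilt that attains $D$ is a product $\nu=\bigotimes_jN(m_j,s_j)$ with $\E_\nu\zeta\ge1+\varepsilon$. Its relative entropy is $D=\sum_jD_j$, where $D_j=\frac12(m_j^2+s_j-1-\log s_j)$. There are $O(\sqrt p)$ indices with $s_j>\sqrt p$. Replace each of these factors by the Gaussian law of variance one that has the same second moment and whose mean has the sign of $\gamma_j$. This does not decrease $\E_\nu\zeta$, and it adds $O(\sqrt p\log p)$ to the entropy. For the modified law, $s_j\le\sqrt p$ and $s_j+m_j^2\le C(1+D_j)$. Therefore
\[
\operatorname{Var}_\nu\zeta=\sum_j\big(2\alpha_j^2s_j^2+s_j(2\alpha_jm_j+\gamma_j)^2\big)\le Cp^{-1/2}.
\]
So the event $\mathcal A=\{\zeta>1+\varepsilon/2\}$ has $\nu(\mathcal A)=1-o(1)$. The entropy inequality $-\log\Pp(\mathcal A)\le(D+o(p))/\nu(\mathcal A)$ gives \eqref{goal}.
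\end{proof}

\subsection{Example 3: Matrix Weights}

Finally, consider $f(X)=\sum_jX_jA_j$, where the weights $A_j$ are Hermitian $N\times N$ matrices with $\sum_jA_j^2=\Id$. Let $a=\max_j\|A_j\|$, and assume that $\lambda(A_j)=a$ for some $j$. Let
\[
v:=\sup_{|y|=1}\Big\|\sum_jy_jA_j\Big\|_{\mathrm{HS}} .
\]

\begin{thm}[Large Deviations for Sums with Matrix Weights]\label{matrix}
Along any sequence of such families with $a\to0$, $v=O(a)$ and $\log^2N\le H(1/a)$, the largest eigenvalue of $\sum_jX_jA_j$ satisfies a large deviation principle with speed $H(1/a)$ and good rate function
\[
\mathcal I(t)=\begin{cases}\infty,&t<2,\\0,&t=2,\\ \big(\frac12(t+\sqrt{t^2-4})\big)^r,&t>2.\end{cases}
\]
\end{thm}

As in \eqref{grr}, only the largest weight matters. For instance, take any $k$-regular graph on $N$ vertices, and form the symmetric matrix with independent entries $X_e/\sqrt k$ on its edges. Then $a=k^{-1/2}$ and $v=\sqrt2\,a$, so the theorem applies as soon as $k\ge(\log N)^\gamma$ for some $\gamma>4/r$. This includes periodic band matrices. For the complete graph we recover the rate found by Augeri \cite{Aug16}.

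\begin{proof}
Let $\mathsf B(\theta)=2$ for $\theta\le1$, and $\mathsf B(\theta)=\theta+1/\theta$ for $\theta>1$. We use the following consequence of the two-sided comparison with the free model and the phase transition theorem of Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSH}. If $\sum_jA_j^2=\Id$ and $A_0$ is Hermitian of rank $k\le v^{-2}$, then
\begin{equation}\label{bbp}
\Big|\E\lambda\Big(A_0+\sum_jg_jA_j\Big)-\mathsf B(\lambda(A_0))\Big|\le Cv^{1/2}(\log N)^{3/4}+2v\sqrt k .
\end{equation}

Put $p=H(1/a)$, so that $u=1/a$. By \eqref{gain}, $vp\to0$, and hence the first error term in \eqref{bbp} tends to zero. The model is $f_h=f(g)+f(h)$, which is $v$-Lipschitz in $g$. By Gaussian concentration, $\lambda(f_h)$ deviates from its mean by more than $\varepsilon$ with probability at most $2e^{-\varepsilon^2/2v^2}$. This is negligible at speed $p$, uniformly in $h$. Likewise $\|f_h\|_p\le C+a|h|_1$, so $\|f(X)\|_p=O(1)$ by Theorem \ref{cons}(b) and \eqref{cost1}.

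If $I(h)=O(p)$, then $\|f(h)\|_{\mathrm{HS}}\le v|h|_1=O(1)$. So $f(h)$ is within $O(k^{-1/2})$ in operator norm of a matrix of rank at most $k$. By \eqref{bbp}, $\E\lambda(f_h)=\mathsf B(\lambda(f(h)))+o(1)$ uniformly over such $h$.

It remains to minimize the cost. If $\lambda(f(h))\ge\theta>0$, then $|h|_1\ge\theta/a$, and subadditivity gives $I(h)\ge H(\theta/a)\sim\theta^rp$. Conversely, a single jump of size $\theta/a$, at an index with $\lambda(A_j)=a$, gives $\lambda(f(h))=\theta$ at cost $c_+H(\theta/a)$. The two bounds match when $c_+=1$, which we assume in Theorem \ref{matrix}; if instead $c_-=1$, the theorem applies to the variables $-X_j$ and the weights $-A_j$. Thus $Q_f$ satisfies the large deviation principle with rate function $\mathcal I$, and Theorem \ref{cons}(a) completes the proof.
\end{proof}

\end{document}
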